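# When is unfolding complete? A counterexample, a corrected theorem, and extensions to contracts and second-order programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Murali, Peña, Jhala and Madhusudan state that unfolding recursive definitions, followed by quantifier-free reasoning, proves every universal first-order consequence of a provably acyclic program. We refute this statement with two provably terminating functions, and show that no computable choice of extra starting calls repairs it.

We then prove completeness for a new class of programs. It contains the non-nested and the structural cases of the original class. It also allows lexicographic nested recursion, cyclic tail recursion and cyclic monotone recursion. For this class we determine exactly when inductive, universally quantified contracts can be added without losing completeness.

Finally, we prove completeness for a class of programs with functional arguments under extensional Henkin semantics. This result holds with predicative comprehension and fails with impredicative comprehension.

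## 1. Previous results and what is new

The procedure UQFR of [1] negates and Skolemizes a universal goal. It then repeatedly instantiates the definition of $f$ at each call $f(\bar t)$ present so far, and tests the resulting ground formulas for satisfiability.

The main theorem of [1, §5] states that UQFR is complete for the fragment FLUID, relative to the combined first-order theory of datatypes and background sorts. FLUID programs terminate in the standard model and are *provably acyclic*, in the following sense.

- The functions are divided into strata.
- Each function has a rank in a strictly ordered sort. The rank is the identity in stratum 0, and a function of lower stratum otherwise.
- Suppose a same-stratum call $g(\bar t)$ occurs with path condition $\psi$ in the body of $f(\bar x)$. Then the theory and the lower definitions entail $\psi\to \mathrm{Rank}_g(\bar t)<\mathrm{Rank}_f(\bar x)$.

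This is the strongest completeness statement for UQFR that we know, and we know of no later correction. It excludes quantified contracts. Sections 10 and 11 of [1] ask for an extension to quantified lemmas and for a common generalization with the heap-axiom instantiation theorem of [2]. They also conjecture a higher-order analogue.

Other related results concern different notions of completeness. Vazou et al. [3] prove completeness relative to equational proofs. Voirol, Kneuss and Kuncak [4] prove completeness for finding counterexamples to higher-order programs. Extension of partial solutions underlies local theory extensions [5], the admissible definitions of Reynolds et al. [6], and the satisfiability certificates of Ratschan et al. [7]. We use that idea too, but in nonstandard models, where terminating recursion is no longer well founded.

Our results are as follows.

1. **The main theorem of [1] is false as stated**, and no computable seeding repairs it (Theorem 1).
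2. **A replacement theorem.** For *tame* programs with inductive quantified contracts, over any theory, unfolding is complete if and only if the contracts are realizable (Theorem 2). This proves the non-nested and structural cases of FLUID (Corollary 3) and covers cyclic programs outside FLUID. It also combines with heap axioms (Corollary 4).
3. **A second-order theorem.** For *controlled* programs with functional arguments, unfolding with β- and extensionality instances is complete for Henkin semantics (Theorem 6). It is incomplete under impredicative comprehension (Theorem 9).

## 2. Setting

Let $T$ be any theory in a many-sorted signature $\Sigma$. Sorts are nonempty. Booleans, connectives, equality and $\mathrm{ite}$ are built in, so quantifier-free formulas are Boolean terms.

A *program* has finitely many new function symbols, divided into layers $D_1,\dots,D_L$. Put $\Sigma_i=\Sigma\cup D_1\cup\dots\cup D_{i-1}$. Each $f\in D_i$ has

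- a *body* $\rho_f(\bar x)$, which is a term over $\Sigma_i\cup D_i$;
- a *contract* $\kappa_f(\bar x,y)$, which is a quantifier-free $\Sigma_i$-formula.

The contract *true* is called trivial; this is the case treated in FLUID. Put
$$\delta_f(\bar x):\quad f(\bar x)=\rho_f(\bar x)\ \wedge\ \kappa_f(\bar x,f(\bar x)),$$
and let $\Delta$ be the set of all sentences $\forall\bar x\,\delta_f$.

Let $\Gamma$ be a finite set of ground formulas, possibly with fresh constants and function symbols. Its *unfolding* $U(\Gamma)$ is the least superset of $\Gamma$ that contains $\delta_f(\bar t)$ whenever $f(\bar t)$ occurs in it.

Unfolding is **complete** for the program if, for every $\Gamma$,
$$T\cup\Delta\cup\Gamma\text{ is unsatisfiable}\ \Longrightarrow\ T\cup U(\Gamma)\text{ is unsatisfiable}.$$
The converse is trivial. Given a solver for ground formulas modulo $T$, compactness shows that the right-hand condition holds exactly when UQFR halts.

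## 3. Provable acyclicity does not give completeness

Work over Presburger arithmetic. To match the signature conventions of [1], add any datatype; it will not be used. With $m$ abbreviating the term $w(n-1)$, define
$$z(n)=\mathrm{ite}(n\le0,\ 0,\ z(n-1)),$$
$$w(n)=\mathrm{ite}\Big(n\le 0,\ 0,\ \mathrm{ite}\big(0\le m\wedge m<n,\ \mathrm{ite}(z(m)\ne0\wedge w(m)=m,\ m,\ n),\ n\big)\Big).$$

Put both functions in stratum 0, with the identity as rank. The path condition of every call implies that its argument lies in $[0,n)$. So the program terminates and is provably acyclic.

A *seeding* is a computable map that assigns to each program and goal a finite set of ground calls. Seeded UQFR unfolds these calls as well as those in the goal.

**Theorem 1.**

(a) The FLUID program above entails $\forall n.\,z(n)=0$ in first-order logic, but UQFR does not halt on this goal.

(b) No seeding makes UQFR complete for FLUID.

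*Proof.* (a) Take any model of the theory and the two definitions. Let $B=\{n:z(n)\neq0\}$. If $n\in B$, then $n>0$ and $n-1\in B$. Moreover, every $n\in B$ satisfies
$$w(n)\in B,\qquad w(n)\le n,\qquad w(w(n))=w(n).\tag{1}$$
Indeed, either both inner tests succeed and these tests give (1), or else $w(n)=n$.

Suppose $c\in B$, and put $e=w(c)$. By (1), $e\in B$ and $w(e)=e$. Then $e-1\in B$. Applying (1) to $e-1$ shows that $m=w(e-1)$ satisfies
$$0<m<e,\qquad z(m)\ne0,\qquad w(m)=m.$$
Both inner tests in the body of $w(e)$ therefore succeed, so $w(e)=m<e$. This contradicts $w(e)=e$. Hence $B$ is empty.

After $d$ rounds, UQFR holds $z(c)\ne0$ and the instances of the definition of $z$ at $c-j$ for $0\le j<d$. These are satisfied in the standard integers by $c=d$ and $z\equiv1$. So UQFR never halts.

(b) We reduce Post's correspondence problem. An instance consists of morphisms $\alpha,\beta$ on words over a finite alphabet. A solution is a word $k\ne\varepsilon$ with $\alpha(k)=\beta(k)$.

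Represent words by a datatype with one unary constructor per letter, and define $\alpha,\beta$ by structural recursion. Keep $z$, and replace $w$ by
$$w'(k,n)=\mathrm{ite}\big(k\ne\varepsilon\wedge\alpha(k)=\beta(k),\ \rho_w[w'(k,\cdot)/w],\ 0\big),$$
with rank $n$. This is a FLUID program. If the instance has a solution $k$, then $w'(k,\cdot)$ satisfies the equation of $w$ in every model. So the program entails $\forall n.\,z(n)=0$.

Suppose a complete seeding exists, and compute its seeds for this goal. Word-valued terms are built only from constructors, destructors, $\alpha$, $\beta$ and $\mathrm{ite}$. By following both branches of each $\mathrm{ite}$, we can compute a finite set $Z$ of words with the following property: whenever words, $\alpha$ and $\beta$ have their standard meaning, every word-valued subterm of a seed has its value in $Z$.

Suppose $Z$ contains no solution. Interpret words, $\alpha$ and $\beta$ in the standard way, and take a nonstandard model of the integers. Let $z$ be 1 on the positive nonstandard integers and 0 elsewhere. Let $w'\equiv0$, and let $c$ be positive and nonstandard.

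Then $z(c)\neq0$, and all definitions hold except possibly that of $w'(k,n)$ for solutions $k$. Unfolding never creates a new first argument of $w'$. So every instance generated by seeded UQFR holds, and the procedure does not halt.

Thus the instance has a solution if and only if $Z$ contains one. This decides Post's problem, a contradiction. ∎

The proof of (a) uses only finitely many instances of the definitions. It therefore also refutes the lemma "Finite Repair outside Computational Closure" in [1, §5]. That lemma repairs finitely many *terms* one at a time. With nested calls, repairing one term can change which point another term denotes.

The example was suggested by Yablo's paradox [8], which also obtains a contradiction without a cycle.

## 4. Tame programs

Fix a layer $D_i$. Let $T_i$ be $T$ together with the sentences of $\Delta$ for the earlier layers. Put
$$T_i^+=T_i\cup\{\forall\bar x\,\exists y\ \kappa_f(\bar x,y):f\in D_i\}.$$

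Let $M\models T_i^+$. A *call* is a pair $c=(f,\bar a)$ with $f\in D_i$ and $\bar a$ in $M$. An *interpretation* $I$ assigns a value to each call, and $\rho^I(c)$ is the resulting value of $\rho_f(\bar a)$. We say that $I$ *conforms* if $\kappa_f(\bar a,I(c))$ holds for all calls $c=(f,\bar a)$.

The contracts of the layer are

- **inductive** if $\kappa_f(\bar a,\rho^I(c))$ holds for every such $M$, every conforming $I$ and every call $c=(f,\bar a)$;
- **realizable** if every model of $T_i$ embeds in a model of $T_i^+$.

Inductiveness is the usual modular verification condition. Trivial contracts have both properties. So does, for example, the contract $y\ge0$ for list length.

### The call graph

A subterm occurrence in $\rho_f$ is *live* at $c$ under $I$ if every $\mathrm{ite}$-branch containing it is the selected branch. Write $c\to c'$ if, under some conforming $I$, some live occurrence $g(\bar t)$ with $g\in D_i$ denotes the call $c'$. We use two facts.

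**Locality.** The value of a live subterm does not change if we alter $I$ away from the calls denoted by the live occurrences inside that subterm. This follows by induction on the subterm. In particular, if $I$ conforms and $I'$ agrees with $I$ on all successors of $c$, then $\rho^{I'}(c)=\rho^I(c)$.

**Definability.** The relation $\to$ is first-order definable over $\Sigma_i$. To define it, quantify over one value for each occurrence of a $D_i$-symbol in the body. Require that these values satisfy their contracts, and that occurrences denoting the same call receive the same value. In a model of $T_i^+$, any such choice extends to a conforming interpretation. In the same way, inductiveness is expressed by a first-order sentence.

### Tameness

A *key* $r$ assigns to each $f\in D_i$ a tag and a tuple of $\Sigma_i$-terms in $\bar x$. Its value $r(f,\bar a)$ consists of the tag and the values of these terms. The identity map on calls is one example.

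Given keys $r_1,\dots,r_k$ with $k\ge0$, put $\pi_j=(r_1,\dots,r_j)$; thus $\pi_0$ is constant. For $1\le j\le k$, the graph $G_j$ has an edge from $\pi_j(c)$ to $\pi_j(c')$ whenever
$$c\to c',\qquad \pi_{j-1}(c)=\pi_{j-1}(c'),\qquad\pi_j(c)\ne\pi_j(c').$$

An occurrence that is live at $c$ under a conforming interpretation is *neutral* if it denotes a call $c'$ with $\pi_k(c')=\pi_k(c)$. A *tail position* is one reached from the root through $\mathrm{ite}$-branches only. A *positive position* is one reached through $\mathrm{ite}$-branches, $\wedge$ and $\vee$ only.

**Definition.** The layer is **tame** if there are keys such that the following hold in every model of $T_i^+$.

1. Each $G_j$ is acyclic, and each of its vertices has finitely many successors.
2. One of the following holds.
   - (a) There are no neutral occurrences.
   - (b) The layer's contracts are trivial, and all neutral occurrences are in tail position.
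   - (c) The layer's contracts are trivial, its functions are Boolean, and all neutral occurrences are in positive position.

**Theorem 2.** Suppose every layer of a program is tame and has inductive contracts. Then unfolding is complete if and only if the contracts of every layer are realizable. In particular, unfolding is complete for every tame program with trivial contracts.

The proof is in Section 5. The theorem makes no termination assumption. It covers, for example:

- *Ackermann's function* $A(m,n)$, with keys $m$ and $n$. The edges of $G_1$ go from $m$ to $m-1$, and those of $G_2$ go from $(m,n)$ to $(m,n-1)$.
- *Every tail-recursive layer*, with $k=0$. This includes the Collatz loop and `find` over an arbitrary parent function. It also includes the predicate $g(x)=\mathrm{ite}(\mathit{std}(x),\mathit{true},g(x))$, which [1, §4] shows to lie outside FLUID.
- *Every positive Boolean layer*, with $k=0$. An example is the recursion equation for reachability in a graph with two successor functions and arbitrary cycles.

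Finite branching cannot be dropped: with key $n$, the function $w$ of Section 3 satisfies every other condition. The incompleteness example in [1, §8] shows that unrestricted cycles cannot be allowed either.

**Corollary 3.** UQFR is complete for a FLUID program if each group of mutually recursive functions satisfies one of the following.

(i) In the group's bodies, no call to the group occurs inside an argument of another call to the group.

(ii) The group's ranks are ordered by the subterm order, where $t<u$ means that $t$ is reached from $u$ by a positive finite number of destructor steps. Nested calls are allowed.

*Proof.* Take the groups as layers, ordered by stratum and then with callees first. By provable acyclicity, $c\to c'$ implies that the rank decreases.

In case (i), use the identity key. The arguments of recursive calls are $\Sigma_i$-terms, so $G_1$ branches finitely.

In case (ii), use the rank as the key, with a common tag. The successors of $u\in M$ form a definable set. In every elementary extension they are subterms of $u$, and hence lie in $M$. By compactness, a definable set that grows in no elementary extension is finite.

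In both cases $G_1$ is acyclic and there are no neutral occurrences. Apply Theorem 2. ∎

Since $T$ is arbitrary, Theorem 2 combines with instantiation of heap axioms in the style of [2].

**Corollary 4.** Let $T=T_0\cup A$, and let $\mathit{Loc}$ be a sort with a constant. Assume that:

- $T_0$ does not mention $\mathit{Loc}$;
- $A$ consists of universal sentences that quantify only over $\mathit{Loc}$;
- every $\mathit{Loc}$-valued $\Sigma$-symbol other than $\mathrm{ite}$ has only $\mathit{Loc}$ arguments.

Let $A[\Gamma]$ be the instances of $A$ at all terms generated by those symbols from the $\mathit{Loc}$-terms of $U(\Gamma)$. For a tame program with inductive, realizable contracts, $T\cup\Delta\cup\Gamma$ is satisfiable if and only if $T_0\cup A[\Gamma]\cup U(\Gamma)$ is. The defined functions may have any argument and result sorts.

*Proof.* One direction is trivial. For the other, take a model of the second set and shrink $\mathit{Loc}$ to the values of the generated terms. This set is closed under the $\Sigma$-operations. Redirect any remaining function values that fall outside it; no term of $U(\Gamma)$ changes value. The result satisfies $T\cup U(\Gamma)$, so Theorem 2 applies. ∎

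## 5. Proof of Theorem 2

A *refinement* of a structure is an elementary extension of it, expanded by any further sorts and symbols. Refinement is transitive. By the elementary chain theorem, the union of a chain of refinements is a refinement of each member. Named functions and definable sets are reinterpreted in refinements, so first-order statements about them persist.

Fix a layer and a model $M\models T_i^+$. A *partial solution* is an assignment $v$ of values to a set $C$ of calls in $M$ with the following property: in every elementary extension of $M$, every interpretation extending $v$ satisfies $\delta$ at each call in $C$. The set $C$ stays fixed; it is not reinterpreted in refinements.

**Proposition 5.** If the layer is tame and its contracts are inductive, then every partial solution extends to an interpretation that satisfies $\delta$ everywhere on some elementary extension of $M$.

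*Proof.* Call an interpretation *good* if it conforms and extends $v$. One exists on $M$, because $M\models T_i^+$. Say that $I$ *solves* a set $X$ of calls if $I(c)=\rho^I(c)$ for all $c\in X$. We prove the following by downward induction on $j$.

> $(S_j)$ Let $\mathfrak A$ refine $M$, let $I$ be a good interpretation named in $\mathfrak A$, and let $X$ be the fibre of $\pi_j$ over a value in $\mathfrak A$. Then some refinement of $\mathfrak A$ names a good interpretation $I'$ that solves $X$ and agrees with $I$ outside $X$.

In the conclusion, $X$ and $I$ are read in the refinement. The statement $(S_0)$ gives the proposition.

**Base case $j=k$.** No new elements are needed. We follow the three cases of the definition.

(a) Put $I'(c)=\rho^I(c)$ on $X$. Then $I'$ conforms by inductiveness. It extends $v$ because $I$ already solves $C$. All successors of calls in $X$ lie outside $X$, so $I'$ solves $X$ by locality.

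(b) Consider the interpretations $I'$ that agree with $I$ outside $X$. At a call $c\in X$, locality shows that live subterms in non-tail positions have values independent of $I'$. So $\rho^{I'}(c)$ is either a fixed value $b(c)$, or $I'(s(c))$ for a fixed call $s(c)\in X$.

Follow $c,s(c),s^2(c),\dots$ to the first call that lies in $C$ or has a fixed value. Let $I'(c)$ be its $v$-value if it lies in $C$, and its $b$-value otherwise. If there is no such call, use a fixed default element of the sort. This solves $X\setminus C$, and $C$ is solved because $I'$ extends $v$. This is the construction of Manolios and Moore [9], relative to $v$.

(c) In the same way, live subterms in non-positive positions have fixed values. Hence $\rho^{I'}(c)$ is monotone in the Boolean values of $I'$ on $X$. Keep the values on $C$, and take a Knaster–Tarski fixed point on $X\setminus C$.

**Inductive step.** Assume $(S_j)$, and let $X$ be a fibre of $\pi_{j-1}$. Write $X_u$ for the fibre of $\pi_j$ over $u\in\pi_j(X)$.

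*Finitely many fibres.* Given distinct $u_1,\dots,u_m$, use acyclicity to order them so that $G_j$ has no edge from an earlier one to a later one. Apply $(S_j)$ to $X_{u_1},\dots,X_{u_m}$ in turn.

That a named interpretation solves a fibre is a first-order statement, so it persists. Later steps change no value on an earlier fibre or on its successors. By locality, the final interpretation solves all $m$ fibres. It is good, and it is unchanged outside these fibres.

*All fibres.* We build a chain of refinements $\mathfrak A_0=\mathfrak A,\mathfrak A_1,\dots$ naming good interpretations $I_0=I,I_1,\dots$. Put $V_0=\emptyset$, and let $V_{n+1}$ be the set $\pi_j(X)$ as computed in $\mathfrak A_n$. We maintain that

- $I_n$ solves $X_u$ for each $u\in V_n$;
- $I_{n+1}$ agrees with $I_n$ outside $X$, and on $X_u$ for each $u\in V_n$.

The $G_j$-successors of a vertex form a finite definable set, and such a set gains no elements in an elementary extension. Therefore, in every refinement of $\mathfrak A_n$:
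$$\text{if $c\in X_u$ with $u\in V_n$, and $c\to c'$, then $c'\notin X$ or $\pi_j(c')\in V_n$.}\tag{2}$$

To obtain $\mathfrak A_{n+1}$, take the elementary diagram of $\mathfrak A_n$. Add sentences saying that $I_{n+1}$ is good, that it agrees with $I_n$ as required, and that it solves $X_u$ for each $u\in V_{n+1}$.

A finite subset of these sentences asks us to solve only finitely many fibres over $V_{n+1}\setminus V_n$. Solve them by the previous argument, starting from $I_n$. By (2) and locality, the fibres over $V_n$ remain solved. Compactness now gives $\mathfrak A_{n+1}$.

In the union of the chain, define $I'=I$ outside $X$. For $c\in X$, put $I'(c)=I_n(c)$ for any $n$ with $\pi_j(c)\in V_n$. This is well defined and good. By (2), $I'$ agrees with that $I_n$ on $c$ and on all its successors. So $I'$ solves $X$, which proves $(S_{j-1})$. ∎

*Proof of Theorem 2.* Suppose the contracts are realizable, and let $N_1\models T\cup U(\Gamma)$. We construct models $N_i\models T_i\cup U(\Gamma)$ for $i\le L+1$, where $T_{L+1}=T\cup\Delta$.

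Given $N_i$, embed its $\Sigma_i$-reduct in a model $M\models T_i^+$. Let $C$ be the set of $D_i$-calls denoted in $N_i$ by terms occurring in $U(\Gamma)$, and let $v$ record their values.

If $f(\bar t)$ occurs in $U(\Gamma)$, then so does every subterm of $\delta_f(\bar t)$. By induction on subterms, $\delta_f$ evaluates at this call under any extension of $v$ just as it does in $N_i$. So $v$ is a partial solution.

Apply Proposition 5, and extend the remaining symbols of $N_i$ arbitrarily to the new elements. No term of $U(\Gamma)$ changes value, so this gives $N_{i+1}$. The final model satisfies $T\cup\Delta\cup\Gamma$.

Conversely, suppose unfolding is complete, and let $M\models T_i$. Let $\Gamma$ be a finite part of the quantifier-free diagram of $M$. Then $U(\Gamma)$ instantiates only layers below $i$, so it holds in $M$. By completeness, $T\cup\Delta\cup\Gamma$ is satisfiable. By compactness, $M$ embeds in a model of $T\cup\Delta$, and every such model satisfies $T_i^+$. ∎

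## 6. Programs with functional arguments

### Syntax and semantics

We now allow variables $g$ of first-order function types $\sigma_1\times\dots\times\sigma_n\to\sigma$. *Source terms* have base sort and are given by
$$t::=x\ \mid\ o(\bar t)\ \mid\ g(\bar t)\ \mid\ f(\bar t;\ \lambda\bar y_1.t_1,\dots,\lambda\bar y_m.t_m),\qquad o\in\Sigma.$$
A function variable is passed as $\lambda\bar y.g(\bar y)$.

Programs are layered as before and have no contracts. A definition has the form $f(\bar x,\bar z;\bar g)=\rho_f$, where $\rho_f$ is a source term. The parameters $\bar x$ are designated as *control parameters* and are never rebound.

The *guard* of an occurrence in $\rho_f$ is the conjunction of those parts of its path condition that are $\Sigma$-formulas in $\bar x$. A program is **controlled** if each layer satisfies two conditions.

1. In each same-layer call in $\rho_f$, the control arguments are $\Sigma$-terms $\bar t(\bar x)$.
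2. In every model of $T$, the following graph is acyclic. It has an edge from $(f,\bar a)$ to $(f',\bar t(\bar a))$ for each such call to $f'$ whose guard holds at $\bar a$.

All other arguments, and all calls to earlier layers, are unrestricted. This covers map, filter, left and right folds, and iteration. It also covers continuation-passing recursion under $\lambda$, such as
$$\mathit{sum}(t;k)=\mathrm{ite}\big(\mathit{leaf}(t),\ k(\mathit{val}(t)),\ \mathit{sum}(\mathit{left}(t);\lambda a.\,\mathit{sum}(\mathit{right}(t);\lambda b.\,k(a+b)))\big).$$

An *interpretation* $I$ on $M\models T$ now gives each $f$ a value on all base arguments and all set-theoretic function arguments. Thus every term has a value.

A *frame* $F$ consists of a set of functions of each type. It is *closed* under $I$ if every $\lambda$-term denotes a member of $F$ whenever its free function variables take values in $F$. It is *predicatively closed* if this remains true when terms may contain quantifiers over base sorts.

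A **Henkin model** is a triple $(M,F,I)$ in which $F$ is closed and the defining equations hold for all function arguments in $F$. It is *predicative* if $F$ is predicatively closed. Values of $I$ outside $F$ are irrelevant. These models are extensional by construction.

### The procedure

Let $\Gamma$ be a finite set of closed Boolean source terms. Universally quantified function variables of a goal become fresh symbols of $\Sigma$.

Substitution is literal, so it may create applications $(\lambda\bar y.r)(\bar s)$. Call a term *exposed* if it occurs outside every $\lambda$ in the set being built. Let $U_2(\Gamma)$ be the closure of $\Gamma$ under three rules.

- **(U)** For exposed $f(\bar t;\bar\varphi)$, add $f(\bar t;\bar\varphi)=\rho_f[\bar t,\bar\varphi]$.
- **(β)** For exposed $(\lambda\bar y.r)(\bar s)$, add $(\lambda\bar y.r)(\bar s)=r[\bar s/\bar y]$.
- **(E)** For exposed $f(\bar t;\bar\varphi)$ and $f(\bar s;\bar\psi)$, add
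$$\bar t=\bar s\ \wedge\ \bigwedge_j\varphi_j(\bar k_j)=\psi_j(\bar k_j)\ \to\ f(\bar t;\bar\varphi)=f(\bar s;\bar\psi),$$
where $\bar k_j$ are fresh constants reserved for the pair $(\varphi_j,\psi_j)$.

The solver treats each closed $\lambda$-term, and each $f(\cdot\,;\bar\varphi)$, as an uninterpreted function symbol. So $U_2(\Gamma)$ is a set of ground first-order formulas. The procedure never guesses a function argument.

**Theorem 6.** For a controlled program, the following are equivalent.

1. $T\cup U_2(\Gamma)$ is satisfiable.
2. $\Gamma$ holds in some Henkin model.
3. $\Gamma$ holds in some predicative Henkin model.

A first-order program for which Theorem 2 gives completeness can be placed underneath. Absorb it into $T$, and discharge the resulting ground queries by unfolding.

The implication $3\Rightarrow2$ is trivial. For $2\Rightarrow1$, interpret the constants $\bar k_j$ in order of creation, choosing a point where the two functions differ whenever one exists. We now prove $1\Rightarrow3$.

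### Tables

We record commitments on partial function arguments, in the spirit of the possible-values method of Takahashi and Prawitz (see [10]).

A *table* $J$ in a structure is a definable family of *entries* $(f,\bar a,\bar p,b)$, where $\bar p$ are partial functions on base sorts. Formally, the entries are indexed by tuples of elements, possibly of additional sorts, and all their components are uniformly definable. So $J$ has a meaning in every refinement.

An interpretation $I$ *obeys* $J$ if $I(f)(\bar a;\bar g)=b$ for every entry $(f,\bar a,\bar p,b)$ and all total functions $\bar g$ extending $\bar p$.

The table is **stable** if the following hold in every refinement.

- **(S1)** Entries with the same $f$ and $\bar a$, and with compatible partial functions, have the same value. Equivalently, some interpretation obeys $J$.
- **(S2)** If $I$ obeys $J$, then $\rho_f^I(\bar a;\bar g)=b$ for every entry $(f,\bar a,\bar p,b)$ and all $\bar g$ extending $\bar p$.

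**Lemma 7.** If $T\cup U_2(\Gamma)$ is satisfiable, then some expansion of a model of $T$ has a stable table $J$ such that, in every refinement, every interpretation obeying $J$ satisfies $\Gamma$.

*Proof.* Take a model, and write $|t|$ for the value of a closed term. Expand the model by:

- sorts for closed terms and closed $\lambda$-terms, with their term-forming operations;
- the predicate "exposed" and the map $|\cdot|$;
- for each source term or source $\lambda$-term $t$, the substitution map $\theta\mapsto t\theta$.

For a closed $\lambda$-term $\varphi$, put
$$p_\varphi=\{(|\bar s|,|\varphi(\bar s)|):\varphi(\bar s)\text{ is exposed}\}.$$
This is a partial function, because $\varphi$ is interpreted as a function symbol. Let $J$ have the entry $(f,|\bar t|,p_{\bar\varphi},|f(\bar t;\bar\varphi)|)$ for each exposed call. Rule (E) gives (S1). This is a first-order statement, so it persists.

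Now work in any refinement, and let $I$ obey $J$. Say that an assignment $\eta$ *matches* a substitution $\theta$ if $\eta(x)=|x\theta|$ for base variables and $\eta(g)\supseteq p_{g\theta}$ for function variables. We claim that, for each source term $t$,
$$\text{if $t\theta$ is exposed and $\eta$ matches $\theta$, then }t^I(\eta)=|t\theta|.\tag{3}$$

We use induction on $t$. For a fixed $t$, every fact used below about exposure, substitution and $|\cdot|$ is a first-order sentence of the expansion. So it holds in the refinement.

- For a variable, (3) is immediate.
- For $o(\bar s)$, the terms $\bar s\theta$ are exposed and $|\cdot|$ commutes with $o$.
- For $g(\bar s)$, the arguments evaluate to $|\bar s\theta|$ by induction. Also $(|\bar s\theta|,|t\theta|)\in p_{g\theta}\subseteq\eta(g)$.
- For a call to $f$, the base arguments evaluate correctly by induction. Consider a function argument $\lambda\bar y.r$, and put $\varphi=(\lambda\bar y.r)\theta$. If $\varphi(\bar u)$ is exposed, then by (β) the term $r\theta[\bar u/\bar y]$ is exposed and has the same value. By induction on $r$, the function denoted by $\lambda\bar y.r$ therefore extends $p_\varphi$. So the entry for $t\theta$ applies.

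This proves (3). Applied to $\rho_f$, together with (U), it gives (S2). Applied to the members of $\Gamma$, it shows that they are true. ∎

### Solving the layers

We need one observation. Suppose a structure has sorts for a frame $F$, with application maps, and names the restrictions to $F$ of some functionals. Let $t$ be a fixed term built from these functionals.

Working from the innermost $\lambda$ outwards, we can say in first-order logic that every $\lambda$-subterm of $t$ always denotes a member of $F$. When this holds, the value of $t$ is first-order definable and does not depend on values of the functionals outside $F$. Hence such closure statements, and equations between such terms, persist in refinements. We call this **absoluteness**.

**Lemma 8.** Let $0\le i\le L$, and let $J$ be a stable table in an expansion $\mathfrak A$ of a model of $T$. There are a refinement $\mathfrak B$, an interpretation $I$ on it obeying $J$, and a frame $F$ such that:

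(a) $F$ is predicatively closed under $I$, for the symbols of all layers;

(b) the equations of layers $\le i$ hold on $F$;

(c) $F$ contains every function on base sorts that is definable in $\mathfrak B$, with parameters, in the language of $\mathfrak A$.

*Proof.* We use induction on $i$, for all $\mathfrak A$ and $J$ at once. For $i=0$, take $\mathfrak B=\mathfrak A$, the frame of all functions, and any $I$ obeying $J$.

Let $i>0$. We build a chain of refinements $\mathfrak A_n$ with increasing stable tables $J_n$, starting from $\mathfrak A_0=\mathfrak A$ and $J_0=J$.

**Step 1: a first-order program over the current frame.** Apply the induction hypothesis to $(\mathfrak A_n,J_n)$, obtaining $\mathfrak B$, $I$ and $F$. For $f\in D_i$, let $H_f$ be the set of functionals of $(\bar z;\bar g)$, with $\bar g$ ranging over $F$, that are denoted under $I$ by terms with parameters from the base sorts and $F$.

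List the same-layer calls in $\rho_f$. Suppose the $j$-th calls $f_j$, with control arguments $\bar t_j$ and guard $\gamma_j$. Replace each such call $f_j(\bar t_j,\bar s;\bar\varphi)$ by $h_j(\bar s;\bar\varphi)$, where $h_j$ is a variable ranging over $H_{f_j}$. Call the result $\rho_f^\circ$.

Terms are closed under substitution, up to β-reduction, and $F$ is closed. So every $\lambda$-subterm of $\rho_f^\circ$ always denotes a member of $F$, and
$$R_f(\bar x,\bar h):=\big((\bar z;\bar g)\mapsto\rho_f^\circ\big)\ \in H_f.$$

Expand $\mathfrak B$ to $\mathfrak B^*$ by sorts for $F$ and the sets $H_f$, their application maps, the restriction of $I$ to $F$, the maps $R_f$, and constants $d_f\in H_f$. Add also a predicate $\kappa_f(\bar x,h)$, meaning:

> $h(\bar z;\bar g)=b$ whenever $(f,(\bar x,\bar z),\bar p,b)\in J_n$ and $\bar g\in F$ extend $\bar p$.

Over the complete theory of $\mathfrak B^*$, consider the first-order layer
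$$\hat f(\bar x)=R_f\big(\bar x,\ \mathrm{ite}(\gamma_1,\hat f_1(\bar t_1),d_{f_1}),\ \mathrm{ite}(\gamma_2,\hat f_2(\bar t_2),d_{f_2}),\dots\big),$$
with contracts $\kappa_f$. Write $\hat\rho_f$ for these bodies. Since the original program is controlled, this layer is tame with the identity key.

In any refinement of $\mathfrak B^*$, let $\hat I$ interpret the symbols $\hat f$. Suppose that, on arguments from $F$, an interpretation $I'$ agrees with $I$ below layer $i$ and satisfies $I'(f)(\bar x,\bar z;\bar g)=\hat I(\hat f,\bar x)(\bar z;\bar g)$ in layer $i$. Then
$$\rho_f^{I'}(\bar x,\bar z;\bar g)=\hat\rho_f^{\hat I}(\bar x)(\bar z;\bar g)\qquad\text{for }\bar g\in F.\tag{4}$$
Indeed, calls with false guards lie in unselected branches. By absoluteness, the other calls have their function arguments in $F$, so they agree with the corresponding $h_j$.

In $\mathfrak B^*$, the functional $I(f)(\bar x,\cdot\,;\cdot)$ witnesses $\forall\bar x\,\exists h\,\kappa_f$.

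The contracts are also inductive. This is a first-order condition, so it suffices to check it in $\mathfrak B^*$. Given a conforming $\hat I$, define $I'$ as above, and let it equal $I$ everywhere else. Then $I'$ obeys $J_n$. So (S2) and (4) show that $\hat\rho_f^{\hat I}(\bar x)$ satisfies $\kappa_f$.

Proposition 5, with $C=\emptyset$, now gives a refinement $\mathfrak A_{n+1}$ of $\mathfrak B^*$ that names a solution $\hat f$ satisfying the contracts. From now on, write $F_n$ for the frame given by the new sorts.

**Step 2: the next table.** Form $J_{n+1}$ by adding to $J_n$ an entry for each call in a layer $\le i$ whose function arguments lie in $F_n$. Its value is given by $I$ below layer $i$, and by $\hat f(\bar x)(\bar z;\bar g)$ in layer $i$.

We check (S1). The new entries are consistent with one another because $F_n$ is extensional. They are consistent with $J_n$ because $I$ obeys $J_n$ on $F_n$ and the functions $\hat f$ satisfy their contracts. These are first-order facts, so they hold in every refinement.

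Condition (S2) holds for old entries because $J_n$ is stable. It holds for new entries below layer $i$ by the inductive clause (b) and absoluteness. It holds for new entries in layer $i$ by (4). So $J_{n+1}$ is stable.

**Step 3: the limit.** Work in the union of the structures $\mathfrak A_n$. Once a frame is named by sorts, clause (c) is a scheme of first-order sentences. Hence
$$F_n\text{ contains every function definable with parameters in the language of }\mathfrak A_n.\tag{5}$$
In particular, $F_n\subseteq F_{n+1}$. Put $F_\omega=\bigcup_nF_n$.

Define $I_\omega$ by the entries of the tables $J_n$, using fixed default values where no entry applies. This is consistent by (S1). Clause (c) follows from (5) with $n=0$. Clause (b) follows from (S2), since every relevant call has an entry in some $J_{n+1}$.

It remains to prove (a). The restriction of $I_\omega$ to $F_m$ is definable in the language of $\mathfrak A_{m+1}$. In layers $\le i$ it is given by $J_{m+1}$. In higher layers it is given by $J_0$ and the defaults, because we added no entries there.

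We claim that for every $\lambda$-term $\varphi$, possibly with base quantifiers, and every $n$, a single $F_{n'}$ contains all values of $\varphi$ whose free function variables are assigned in $F_n$.

Use induction on $\varphi$. By the induction hypothesis, all its proper $\lambda$-subterms take their values in one $F_m$ with $m\ge n$. The graph of $\varphi$ is then definable with parameters in the language of $\mathfrak A_{m+1}$. By (5), we may take $n'=m+1$. This proves the claim, and with it (a). ∎

Applying Lemma 8 with $i=L$ to the table of Lemma 7 gives a predicative Henkin model of $\Gamma$. This completes the proof of Theorem 6. ∎

### Impredicative comprehension

Call a Henkin model *impredicative* if its frame is also closed under terms that quantify over the frame, as in Church's type theory. The next proof adapts the classical fact that a recursion principle implies induction (see [11]).

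**Theorem 9.** Theorem 6 fails for impredicative Henkin models.

*Proof.* Over Presburger arithmetic, take the controlled program consisting of $z$ from Section 3 and
$$\mathit{it}(n;g)=\mathrm{ite}(n\le0,\ 0,\ g(\mathit{it}(n-1;g))).$$
Let $\Gamma=\{z(c)\ne0\}$. Rule (E) adds only congruence instances here. So $T\cup U_2(\Gamma)$ is satisfiable, by the argument of Theorem 1(a) and compactness.

Now take any impredicative Henkin model. Let $N$ be the intersection of all sets of integers in the frame that contain 0 and are closed under successor. Then $N$ contains 0, is closed under successor, and contains no negative number.

The function $s(b)=\mathrm{ite}(b\in N,b+1,0)$ belongs to the frame and takes its values in $N$. Put $h(n)=\mathit{it}(n;s)$. Then $h(n)\in N$ for all $n$. Consequently $h(n)=h(n-1)+1\ge1$ whenever $n>0$.

The set
$$Q=\{b:\forall n\,(h(n)=b\to z(n)=0)\}$$
belongs to the frame. It contains 0, because $h(n)=0$ forces $n\le0$.

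Suppose $b\in Q$ and $h(n)=b+1$. If $n\le0$, then $z(n)=0$. Otherwise $h(n-1)=b$, so $z(n)=z(n-1)=0$. Thus $b+1\in Q$.

Hence $N\subseteq Q$, and so $z\equiv0$. No impredicative Henkin model satisfies $\Gamma$. ∎

## 7. What remains open

Tameness is sufficient for completeness; we do not claim that it is necessary. Theorem 2 treats quantified lemmas that have the form of inductive contracts, and not arbitrary lemmas such as associativity. Theorems 6 and 9 settle the higher-order conjecture of [1] for controlled programs whose functional arguments are first-order. Completeness for Henkin semantics with arguments of higher type, or without the control condition, is not addressed here.
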